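\documentclass{amsart}

\usepackage{lmodern}
\usepackage{microtype}
\usepackage{mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\DeclareMathOperator{\mre}{Re}
\DeclareMathOperator{\mim}{Im}

\begin{document}
\title[Normal families and the Hardy--Stein identity]{Normal families and the Hardy--Stein identity for Dirichlet series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Hardy--Stein identity for bounded Dirichlet series, a theorem of Brevig, Kouroupis, and Perfekt. One application of Montel's theorem replaces both the estimates on the distribution of zeros and the smooth approximation of $|f|^p$ in the original proof. The same argument covers unbounded Dirichlet series with bounded $p$-means, which were recently treated by Andersson.
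\end{abstract}

\maketitle

\section{Introduction}
Write $s=\sigma+it$ and $\mathbb{C}_\kappa=\{s\,:\,\sigma>\kappa\}$. A bounded analytic function $f$ in $\mathbb{C}_0$ belongs to $\mathscr{H}^\infty$ if it has a convergent expansion
\begin{equation}\label{eq:series}
f(s)=\sum_{n=1}^\infty a_n n^{-s}
\end{equation}
for all sufficiently large $\sigma$. Bohr \cite{Bohr} proved that the series then converges uniformly in each $\mathbb{C}_\kappa$ with $\kappa>0$. For $\sigma>0$ and $1\leq p<\infty$, the function $t\mapsto|f(\sigma+it)|^p$ is therefore almost periodic, and so (see \cite[Chapter~I]{Besicovitch}) it has a mean value
\begin{equation}\label{eq:mean}
M_p^p(f,\sigma)=\lim_{T\to\infty}\frac{1}{2T}\int_{-T}^T|f(\sigma+it)|^p\,dt.
\end{equation}
Our purpose is to give a simple proof of the following result of Brevig, Kouroupis, and Perfekt \cite[Theorem~1.1]{BKP}. The expression $|f|^{p-2}|f'|^2$ is read as $0$ at the zeros of $f$.

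\begin{theorem}[Hardy--Stein identity]\label{thm:HS}
Let $f$ be in $\mathscr{H}^\infty$ and let $1\leq p<\infty$. Then $M_p^p(f,\cdot)$ is of class $C^1$ on $(0,\infty)$, and
\[\frac{\partial}{\partial\kappa}M_p^p(f,\kappa)=-\lim_{T\to\infty}\frac{p^2}{2T}\int_\kappa^\infty\int_{-T}^T|f(s)|^{p-2}|f'(s)|^2\,dt\,d\sigma,\]
with uniform convergence for $\kappa\geq\kappa_0$ whenever $\kappa_0>0$.
\end{theorem}

The identity in the unit disc goes back to Hardy \cite{Hardy} and P.~Stein \cite{Stein}. The proof in \cite{BKP} adapts Stein's use of Green's theorem. It replaces $|f|^p$ by smooth functions that vanish near the zeros of $f$, and then shows that the resulting error in the Laplacian stays small in the mean as $T\to\infty$. This takes three results of Bohr and Jessen \cite{BJ} on the zeros of almost periodic functions, together with bounds for $f'/f$ and $f$ in terms of the distance to the zero set \cite[Lemmas~3.1--3.5]{BKP}. Andersson \cite[Section~5]{Andersson} has since proved a Hardy--Stein identity for a larger class of Dirichlet series. His proof controls the zeros by a method of Borchsenius and Jessen \cite{BoJ} and approximates $f$ by its Riesz means.

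We keep Green's theorem on a rectangle, and we estimate three of its sides as in \cite{BKP}. The difference is that we pass to the limit in the integral over the fourth side, and not in the area integral. That integral is the derivative of the finite mean in \eqref{eq:mean}, and its integrand is bounded even near the zeros. Montel's theorem shows that these derivatives are equicontinuous, which allows us to differentiate \eqref{eq:mean} under the limit. All we need to know about zeros is that they are isolated, and almost periodicity is used only for the existence of \eqref{eq:mean}.

Compactness of vertical translates is a classical device, which also lies behind estimates of Bohr--Jessen type (see \cite[Chapter~VI]{Levin}). There it is used to bound $|f|$ from below, so one must know that no limit of translates vanishes identically. We need no lower bound, and such limits do no harm.

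Our formula for rectangles also gives the following estimate, which we include for completeness. When $\sigma_0=0$, the values $f(it)$ are the boundary values provided almost everywhere by Fatou's theorem.

\begin{theorem}[Littlewood--Paley formula]\label{thm:LP}
Let $f$ be in $\mathscr{H}^\infty$ and let $1\leq p<\infty$. Uniformly for $\sigma_0\geq0$ and $T>0$, we have
\begin{multline*}
\frac{1}{2T}\int_{-T}^T|f(\sigma_0+it)|^p\,dt\\
=|a_1|^p+\frac{p^2}{2T}\int_{\sigma_0}^\infty\int_{-T}^T|f(s)|^{p-2}|f'(s)|^2(\sigma-\sigma_0)\,dt\,d\sigma+O\Big(\frac1T\Big).
\end{multline*}
\end{theorem}

Letting $T\to\infty$ and then $\sigma_0\to0^+$ gives \cite[Corollary~1.2]{BKP}. The case $\sigma_0=0$ is the estimate behind \cite[Theorem~1.4]{BKP}. The observation that one can reach the Littlewood--Paley formula by integrating Green's formula, without the full Hardy--Stein identity, is made in \cite{Andersson}.

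Since the compactness argument is local, it applies in Andersson's setting as well.

\begin{theorem}\label{thm:unbounded}
Let $1\leq p<\infty$, and let $f$ be analytic in $\mathbb{C}_0$ and given by \eqref{eq:series} for all sufficiently large $\sigma$. Suppose that
\begin{equation}\label{eq:carlson}
\sup_{\sigma>0}\,\sup_{T\geq1}\frac{1}{2T}\int_{-T}^T|f(\sigma+it)|^p\,dt<\infty
\end{equation}
and that the limit \eqref{eq:mean} exists for every $\sigma>0$. Then the conclusions of Theorem~\ref{thm:HS} hold for $f$.
\end{theorem}

The last hypothesis follows from the others by a theorem of Brevig and Kouroupis \cite[Theorem~1]{BK}, which we do not reprove.

\subsection*{Organization}
Section~\ref{sec:local} contains two lemmas on analytic functions in a rectangle. Theorems~\ref{thm:HS} and~\ref{thm:LP} are deduced from them in Section~\ref{sec:HS}. Section~\ref{sec:unbounded} supplies the additional estimates needed for Theorem~\ref{thm:unbounded}.

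\section{Green's formula and Montel's theorem}\label{sec:local}
Fix $1\leq p<\infty$. For an analytic function $g$, we set
\[Dg=p|g|^{p-2}\overline{g}\,g'\]
where $g\neq0$, and $Dg=0$ where $g=0$. Thus $|Dg|\leq p|g|^{p-1}|g'|$. Away from the zeros of $g$, the Cauchy--Riemann equations give
\begin{equation}\label{eq:CR}
\partial_\sigma|g|^p=\mre Dg,\qquad\partial_t|g|^p=-\mim Dg,\qquad\Delta|g|^p=p^2|g|^{p-2}|g'|^2.
\end{equation}
The theorems are trivial for $f\equiv0$, and we exclude this case from now on. For $f$ analytic in $\mathbb{C}_0$, we write
\[m_T(\sigma)=\frac{1}{2T}\int_{-T}^T|f(\sigma+it)|^p\,dt\qquad\text{and}\qquad d_T(\sigma)=\frac{1}{2T}\int_{-T}^T\mre Df(\sigma+it)\,dt.\]

The first lemma is Green's formula for $|f|^p$. We prove it by the familiar method of integrating along almost every line, which permits zeros both inside the rectangle and on its boundary.

\begin{lemma}\label{lem:green}
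If $f$ is analytic in $\mathbb{C}_0$, $0<\sigma_0<\sigma_1$, and $T>0$, then
\begin{equation}\label{eq:primitive}
\int_{\sigma_0}^{\sigma_1}d_T(\sigma)\,d\sigma=m_T(\sigma_1)-m_T(\sigma_0)
\end{equation}
and
\begin{multline}\label{eq:green}
\frac{p^2}{2T}\int_{\sigma_0}^{\sigma_1}\int_{-T}^T|f(s)|^{p-2}|f'(s)|^2\,dt\,d\sigma\\
=d_T(\sigma_1)-d_T(\sigma_0)-\frac{1}{2T}\int_{\sigma_0}^{\sigma_1}\mim\big(Df(\sigma+iT)-Df(\sigma-iT)\big)\,d\sigma.
\end{multline}
\end{lemma}

\begin{proof}
Set $u=|f|^p$. The rectangle $R=[\sigma_0,\sigma_1]\times[-T,T]$ contains finitely many zeros of $f$. Near a zero $s_0$ of order $k$, the function $u$ is $|s-s_0|^{kp}$ times a smooth function. Its partial derivatives of first and second order are therefore $O(|s-s_0|^{-1})$, and hence they are integrable over $R$.

All but finitely many horizontal and vertical segments across $R$ miss the zeros, and on these segments the fundamental theorem of calculus applies. By Fubini's theorem, we may compute the integrals of $\partial_\sigma u$ and $\partial_\sigma^2u$ over $R$ along horizontal segments, and that of $\partial_t^2u$ along vertical segments. In view of \eqref{eq:CR}, the first integral gives \eqref{eq:primitive} and the sum of the other two gives \eqref{eq:green}.
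\end{proof}

The second lemma is the main point. When $p=1$, the function $Dg$ is discontinuous at each simple zero of $g$. Integration over a segment restores continuity, and compactness makes it uniform in $g$.

\begin{lemma}\label{lem:montel}
Let $r>0$ and $\Omega=(-r,r)\times(-1,2)$. For every $\varepsilon>0$ there is $0<\delta<r$ such that
\[\int_0^1|Dg(h+it)-Dg(it)|\,dt\leq\varepsilon\sup_\Omega|g|^p\]
for every $0\leq h\leq\delta$ and every bounded analytic function $g$ in $\Omega$.
\end{lemma}

\begin{proof}
Suppose that this fails for some $\varepsilon>0$. Since $D(cg)=|c|^pDg$, there are then numbers $h_j\to0$ and analytic functions $g_j$ with $|g_j|\leq1$ in $\Omega$ such that
\begin{equation}\label{eq:contra}
\int_0^1|Dg_j(h_j+it)-Dg_j(it)|\,dt>\varepsilon.
\end{equation}
By Montel's theorem, we may assume that $g_j\to g$ and $g_j'\to g'$ locally uniformly in $\Omega$. As $|Dg_j|\leq p|g_j'|$, the integrands in \eqref{eq:contra} are uniformly bounded.

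If $g(it)\neq0$, then both terms in the integrand tend to $Dg(it)$. If $g'(it)=0$, then both tend to $0$. The integrand thus tends to $0$ unless $it$ is a simple zero of $g$. There are only finitely many such $t$ in $[0,1]$, and none if $g\equiv0$. The bounded convergence theorem now contradicts \eqref{eq:contra}.
\end{proof}

\section{Proof of Theorem~\ref{thm:HS} and Theorem~\ref{thm:LP}}\label{sec:HS}
Let $f$ be in $\mathscr{H}^\infty$. Cauchy's estimate gives $|f'(s)|\leq\|f\|_\infty/\sigma$. For large $\sigma$ we also have $f'(s)=O(2^{-\sigma})$, since the series $-\sum_{n\geq2}a_n(\log n)n^{-s}$ converges absolutely in some half-plane. Hence there is a constant $C=C(f,p)$ such that
\begin{equation}\label{eq:decay}
|Df(s)|\leq w(\sigma),\qquad\text{where}\qquad w(\sigma)=C(1+\sigma^{-1})2^{-\sigma}.
\end{equation}
In particular, $|d_T|\leq w$. Taking $\sigma_0=\kappa$ in \eqref{eq:green} and letting $\sigma_1\to\infty$, we obtain
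\begin{equation}\label{eq:finite}
\left|d_T(\kappa)+\frac{p^2}{2T}\int_\kappa^\infty\int_{-T}^T|f(s)|^{p-2}|f'(s)|^2\,dt\,d\sigma\right|\leq\frac1T\int_\kappa^\infty w(\sigma)\,d\sigma.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:HS}]
Fix $\kappa_0>0$. Given $\varepsilon>0$, take $\delta$ from Lemma~\ref{lem:montel} with $r=\kappa_0$. For $T\geq1$, cover $[-T,T]$ by at most $4T$ intervals $[\tau,\tau+1]$. Applying the lemma to the functions $g(z)=f(\sigma+i\tau+z)$ and adding, we get
\[|d_T(\sigma+h)-d_T(\sigma)|\leq2\varepsilon\|f\|_\infty^p\]
for $\sigma\geq\kappa_0$ and $0\leq h\leq\delta$. The family $(d_T)_{T\geq1}$ is therefore equicontinuous on $[\kappa_0,\infty)$. It is also dominated by $w$, which is bounded there and tends to $0$ at infinity.

By the Arzel\`a--Ascoli theorem, every sequence $T_j\to\infty$ has a subsequence along which $d_T$ converges uniformly on $[\kappa_0,\infty)$ to a continuous function $\varphi$. From \eqref{eq:primitive} and \eqref{eq:mean} we get
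\[\int_{\kappa_0}^\kappa\varphi(\sigma)\,d\sigma=M_p^p(f,\kappa)-M_p^p(f,\kappa_0)\]
for $\kappa\geq\kappa_0$. Thus $M_p^p(f,\cdot)$ is of class $C^1$ on $[\kappa_0,\infty)$, with derivative $\varphi$. In particular, $\varphi$ does not depend on the sequence, so $d_T$ converges uniformly on $[\kappa_0,\infty)$ to this derivative as $T\to\infty$. The theorem now follows from \eqref{eq:finite}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:LP}]
Let $\sigma_0>0$. Since $f(s)\to a_1$ uniformly as $\sigma\to\infty$, formula \eqref{eq:primitive} gives $\int_{\sigma_0}^\infty d_T(\kappa)\,d\kappa=|a_1|^p-m_T(\sigma_0)$. We integrate \eqref{eq:finite} over $\kappa>\sigma_0$ and use Tonelli's theorem. This yields the stated formula with an error of at most
\[\frac1T\int_0^\infty\sigma w(\sigma)\,d\sigma,\]
where the integral is finite. To include $\sigma_0=0$, we let $\sigma_0\to0^+$ with $T$ fixed, using bounded convergence on the left-hand side and monotone convergence on the right-hand side.
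\end{proof}

\section{Proof of Theorem~\ref{thm:unbounded}}\label{sec:unbounded}
The idea is to replace $\|f\|_\infty^p$ by a local supremum that is bounded on average.

\begin{proof}[Proof of Theorem~\ref{thm:unbounded}]
Fix $\kappa_0>0$, and let $C$ denote constants depending only on $f$, $p$, and $\kappa_0$. By absolute convergence, there is $\gamma>\kappa_0$ such that $|f(s)|\leq C$ and $|f'(s)|\leq C2^{-\sigma}$ for $\sigma\geq\gamma$. Set
\[K(\tau)=1+\sup\big\{|f(s)|^p\,:\,\sigma>\kappa_0/2,\ |t-\tau|<2\big\}.\]
For $\sigma\leq\gamma$, we use Cauchy's estimate and the sub-mean value property of $|f|^p$ on discs of radius $\min(1,\kappa_0/2)$. Together with the bounds for $\sigma\geq\gamma$, the former gives
\begin{equation}\label{eq:localdecay}
|Df(s)|\leq CK(\tau)2^{-\sigma}\qquad\text{for }\sigma\geq\kappa_0\text{ and }|t-\tau|\leq1,
\end{equation}
and the latter gives
\[K(\tau)\leq C+C\int_0^{\gamma+1}\int_{\tau-3}^{\tau+3}|f(s)|^p\,dt\,d\sigma.\]
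Let $I(T)$ be the integral of $|f|^p$ over $(0,\gamma+1)\times(-T,T)$. By \eqref{eq:mean}, \eqref{eq:carlson}, and bounded convergence, $I(T)/T$ has a finite limit as $T\to\infty$. Consequently,
\begin{gather}
\sum_{|n|\leq T+1}K(n)\leq CT+CI(T+4)\leq CT\qquad\text{for }T\geq1,\label{eq:sum}\\
K(\pm T)\leq C+C\big(I(T+3)-I(T-3)\big)=o(T)\qquad\text{as }T\to\infty.\label{eq:ends}
\end{gather}

Cover $[-T,T]$ by the intervals $[n,n+1]$, where $n$ is an integer and $|n|\leq T+1$. From \eqref{eq:localdecay}, \eqref{eq:sum}, and Lemma~\ref{lem:montel} with $r=\kappa_0/2$, we get
\[|d_T(\sigma)|\leq C2^{-\sigma}\qquad\text{and}\qquad|d_T(\sigma+h)-d_T(\sigma)|\leq C\varepsilon\]
for $T\geq1$, $\sigma\geq\kappa_0$, and $0\leq h\leq\delta$. The Arzel\`a--Ascoli argument of Section~\ref{sec:HS} then shows that $M_p^p(f,\cdot)$ is of class $C^1$ on $[\kappa_0,\infty)$ and that $d_T$ converges uniformly there to its derivative. Finally, by \eqref{eq:green} and \eqref{eq:localdecay}, the left-hand side of \eqref{eq:finite} is at most $C\big(K(T)+K(-T)\big)/T$ for all $\kappa\geq\kappa_0$. This tends to $0$ by \eqref{eq:ends}.
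\end{proof}

\end{document}
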